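# When is the cohomology of algebras over an operad an Ext functor?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millès showed that if the André–Quillen cohomology of all algebras over an operad is an Ext functor, then a certain obstruction module is acyclic. He proved the converse under two Poincaré–Birkhoff–Witt (PBW) hypotheses. We show that either hypothesis alone suffices, and that without them the converse fails, even for a binary Koszul operad. We also give a necessary and sufficient condition, with no PBW or Koszul hypothesis, for the cohomology to be an Ext functor over all commutative base rings containing the ground field.

## 1. Results

Let K be a field of characteristic 0. Unless stated otherwise, P is an operad in K-vector spaces with P(0)=0 and a weight grading P=⊕_{w≥0}P^{(w)}, where P^{(0)}=I is spanned by the unit. We say P has *finite type* if each P^{(w)} has finite total dimension. Every operad with P(0)=0, P(1)=K and dim P(n)<∞ has finite type, with P(n) in weight n−1.

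For a right P-module N and a P-algebra A, put N[A]=N∘_P A and N̄=N∘_P I. There are right modules U and Ω such that U[A] is the enveloping algebra and Ω[A] is the module of Kähler differentials [F, Ch. 10]. Millès [M, §5] constructs a complex L of right modules such that L[A] is the cotangent complex. We study the augmented complex

$$X=(\cdots\to L_2\to L_1\to L_0\to\Omega\to0).$$

Say that A has the *Ext property* if the comparison map

$$\operatorname{Ext}^*_{U[A]}(\Omega[A],M)\longrightarrow H^*_P(A,M)$$

is bijective for every A-module M. Pirashvili asked which operads satisfy

- **(P₀)** every P-algebra over K has the Ext property.

Millès compares this with

- **(P₂)** the complex X̄ is acyclic.

### Previously known results

1. Millès [M, Theorem A, corrected version] proves (P₀)⇒(P₂). He proves the converse when both U and Ω have the PBW property. His conditions (P₁) and (P₃) are equivalent to (P₀) and (P₂), respectively.
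2. Fresse [F, Theorem 17.3.4] proves (P₀) when both U and Ω are cofibrant right modules. In our setting this means that they are free.
3. The PBW property is equivalent to freeness, by Dotsenko–Tamaroff [DT] and Khoroshkin [Kh]. So the sufficient conditions in 1 and 2 cover the same operads. Dotsenko and Umirbaev [DU] point out that PBW for U does not imply PBW for Ω, contrary to a claim in an earlier version of [M].
4. These conditions are not necessary. Leibniz algebras satisfy (P₀) [LP], but their U is not free [Kh].

I know of no earlier general necessary and sufficient condition in terms of the operad alone, and of no earlier answer to whether (P₂) implies (P₀).

### New results

The classical theorems for associative and Lie algebras hold over any commutative ring, provided the algebra is projective as a module. Our first theorem answers Pirashvili's question in this form, in characteristic 0.

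An algebra is *trivial* if all operations of positive weight vanish on it. An *infinitesimal deformation of a trivial algebra* is a P-algebra A over a finite-dimensional commutative local K-algebra Λ with residue field K, such that A is Λ-free of finite rank and A⊗_ΛK is trivial.

**Theorem A.** *For an operad P of finite type, the following are equivalent.*

- *(a) For every commutative K-algebra Λ, every P-algebra over Λ that is projective as a Λ-module has the Ext property.*
- *(b) Every infinitesimal deformation of a trivial algebra has the Ext property.*
- *(c) X is contractible as a complex of right P-modules.*
- *(d) The complexes X[A], for P-algebras A over K, have K-linear contracting homotopies natural in A.*

The next two theorems concern the original question over K.

**Theorem B.** *If Ω is a free right P-module, then so is U. More precisely, the following are equivalent.*

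- *(i) Ω is free.*
- *(ii) U and Ω are free.*
- *(iii) U is free and X is contractible.*
- *(iv) U is free and (P₀) holds.*
- *(v) U is free and (P₂) holds.*
- *(vi) U is free and H₁(L̄)=0.*

*In particular, (P₀)⇔(P₂) under either one of Millès' two PBW hypotheses.*

The main point is (i)⇒(ii), which is the reverse of the false implication mentioned in 3. It makes one of Fresse's two hypotheses redundant in our setting. Corollary 5 gives the dg version.

**Theorem C.** *Let Q be the operad with three binary operations f, g, h without symmetries, subject to*

$$f(h(x,y),z)=g(g(x,y),z),\qquad g(x,h(y,z))=0.$$

*Then Q is Koszul and satisfies (P₂), but a two-dimensional nilpotent Q-algebra over K fails the Ext property.*

Section 6 treats Leibniz, dendriform and diassociative algebras.

**What is not proved.** Contractibility of X implies (P₀), also for dg algebras. When U is not free, I do not know whether (P₀) over K alone implies contractibility.

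## 2. Preliminaries

We use [F] for right modules and [LV] for Koszul duality. Write N(V) for the Schur functor of a symmetric sequence N, and P₊ for the part of P of positive weight.

### Right modules

Let **P** be the linear category with objects 0,1,2,… and morphisms

$$\mathbf P(k,m)=\bigoplus_{\varphi:\{1,\dots,k\}\twoheadrightarrow\{1,\dots,m\}}\ \bigotimes_{i=1}^m P(\varphi^{-1}(i)).$$

Right P-modules are the contravariant linear functors on **P**. A P-algebra A over Λ gives a covariant functor A^{⊗•}: m↦A^{⊗_Λ m}, and

$$N[A]=N\otimes_{\mathbf P}A^{\otimes\bullet}.$$

The tensor product of right modules is given by (N⊗N′)(V)=N(V)⊗N′(V). It satisfies (N⊗N′)[A]=N[A]⊗_ΛN′[A]. Over K we have N[P(V)]=N(V), and N[V]=N̄(V) for a trivial algebra V.

Our right modules are graded by non-negative weights. A module is *free* if it has the form G∘P. Free modules are projective because char K=0.

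Let τ(N)=Tor₁^P(N,I) be the first left derived functor of N↦N̄. An equivariant weight-preserving section N̄→N induces a map

$$\phi:\bar N\circ P\to N,$$

which is onto by induction on weight. Its kernel R satisfies R̄=τ(N). The same induction applied to R shows that **N is free if and only if τ(N)=0**.

Filter N[A] by the weight in N. The *PBW property* says that the canonical surjection N̄(A)→gr N[A] is always bijective. This surjection is the associated graded of φ[A]. Taking A free shows that PBW forces φ to be bijective. Conversely, free modules clearly have the PBW property.

### The modules U and Ω

For a right module N, put ∂N(n)=N(n+1), with P acting on the first n inputs.

Let DN(V) be the part of N(V⊕dV) that is linear in a second copy dV of V. Thus DN(n) is spanned by pairs (x,i), where x∈N(n) and i is a marked input. The operad acts by the Leibniz rule. Inserting p at an unmarked input keeps the mark, and inserting p at the marked input gives the sum over all markings of an input of p.

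The functors ∂ and D are exact, and U=∂P, Ω=DP.

### The cotangent complex

Let C be the bar construction of P. If P is Koszul, one may instead take its Koszul dual cooperad. Millès' complex has terms

$$L_j=U\otimes(C_j\circ P),$$

and H₀(L[A])=Ω[A]. We put X_j=L_j for j≥0 and X_{−1}=Ω. The differential preserves weight.

The two-sided twisted product P∘C∘P→P is a free resolution of the free right module P, so it is a homotopy equivalence. It therefore gives a resolution P(C(A))→A over any Λ. If A is Λ-projective, then so is C(A), and this resolution computes

$$H^*_P(A,M)=H^*\operatorname{Hom}_{U[A]}(L[A],M),\qquad L[A]=U[A]\otimes_\Lambda C(A).$$

The following is Millès' equivalence (P₀)⇔(P₁), over Λ.

**Lemma 1.** *A Λ-projective algebra A has the Ext property if and only if X[A] is acyclic.*

*Proof.* If X[A] is acyclic, then L[A] is a projective resolution of Ω[A]. Conversely, let M be an injective cogenerator of U[A]-modules. For j>0, the Ext property gives 0=H^j_P(A,M)=Hom(H_jL[A],M). Hence H_jL[A]=0. ∎

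Thus (P₂) says exactly that all trivial algebras over K have the Ext property. A free algebra is its own cofibrant resolution, so X[P(V)]=X(V) is acyclic for all V. Hence **X itself is always acyclic**.

## 3. Proof of Theorem A

The main step is to realize arbitrary finite representations of **P** inside tensor powers of algebras. We use the classical description of GL-invariants by graphs; compare trace algebras [Pr] and wheeled PROPs [MMS].

**Proposition 2.** *Let P have finite type. Let T be a covariant linear functor on **P** of finite total dimension, killed by all morphisms of weight greater than n. Then T is a direct summand of A^{⊗•} for some infinitesimal deformation A of a trivial algebra.*

*Proof.* Choose b with T(k)=0 for k>b. Choose a vector space V with a finite basis (e_j) and dim V≥b+n. Put G=GL(V).

**Step 1: the universal deformation.** Let S=Sym(V^*⊗P₊(V)), graded by weight. Write its generators as ⟨ξ | p(v₁,…,v_r)⟩. For p∈P₊(r), define an S-multilinear operation on S⊗V by

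$$p(v_1,\dots,v_r)=\sum_j\langle e_j^*\mid p(v_1,\dots,v_r)\rangle\, e_j.$$

Let S′ be the quotient of S by all weights greater than n. Let Λ₀ be the quotient of S′ by the coordinates of all vectors

$$(p\circ_iq)(v_1,\dots,v_{r+s-1})-p(v_1,\dots,q(v_i,\dots,v_{i+s-1}),\dots,v_{r+s-1}),\tag{1}$$

where p∈P₊(r) and q∈P₊(s).

Then Λ₀ is finite-dimensional and local, and A₀=Λ₀⊗V is an infinitesimal deformation of a trivial algebra. Put

$$E(k,m)=\operatorname{Hom}_{\Lambda_0}(A_0^{\otimes k},A_0^{\otimes m})=\Lambda_0\otimes\operatorname{Hom}(V^{\otimes k},V^{\otimes m}).$$

The group G acts on E(k,m) compatibly with composition. The algebra structure gives maps α: **P**(k,m)→E(k,m)^G.

**Step 2: a retraction of α.** We construct linear maps

$$\pi:E(k,m)\to\mathbf P(k,m)/(\text{weights}>n)\qquad(k\le b)$$

such that

$$\pi(\mathrm{id})=\mathrm{id},\qquad \pi\big(\alpha(v)\,\varphi\,\alpha(u)\big)=v\,\pi(\varphi)\,u\tag{2}$$

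for morphisms u, v of **P**, whenever the sources of φ and u are at most b.

First consider E′(k,m)=S′⊗Hom(V^{⊗k},V^{⊗m}). Its part of polynomial degree j in the generators of S vanishes for j>n. For j≤n, this part is obtained from the weight ≤n part of

$$\bigoplus_{r_1,\dots,r_j}P_+(r_1)\otimes\cdots\otimes P_+(r_j)\otimes(V^*)^{\otimes(k+j)}\otimes V^{\otimes(m+r_1+\cdots+r_j)}$$

by taking coinvariants under permutations of the j operations and of their inputs.

We have k+j≤dim V. By the fundamental theorems of invariant theory, the G-invariants in the last two factors have a basis indexed by the bijections between the copies of V^* and the copies of V.

Hence E′(k,m)^G is the space of directed graphs of the following kind. There are k numbered inputs, m numbered outputs, and vertices decorated by elements of P₊ of total weight at most n. The edges form a bijection

$$\{\text{graph inputs}\}\sqcup\{\text{vertex outputs}\}\longrightarrow\{\text{graph outputs}\}\sqcup\{\text{vertex inputs}\}.$$

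Composition is grafting, and α(p) is represented by the corolla decorated by p.

A graph with no directed cycle is a forest. Send it to its composite in **P**(k,m). Send every graph with a directed cycle to zero.

We check that this map descends to E(k,m)^G. The kernel of E′(k,m)→E(k,m) is the sum, over homogeneous p, q and over i, of the images of the equivariant maps

$$S\otimes V^*\otimes V^{\otimes(r+s-1)}\otimes\operatorname{Hom}(V^{\otimes k},V^{\otimes m})\to E'(k,m)$$

defined by (1). Taking G-invariants is exact, and the invariants of the source are again spanned by bijections. So E(k,m)^G is the quotient of E′(k,m)^G by the differences Γ−Γ′, where Γ′ is obtained from Γ by expanding a vertex p∘_iq into two vertices p and q.

This expansion does not change whether there is a directed cycle. It also preserves the composite of a forest. So our map descends.

Define π by precomposing with the equivariant projection E(k,m)→E(k,m)^G. This projection commutes with composition by the invariant elements α(u) and α(v). Grafting forests onto the inputs or outputs of a graph neither creates nor destroys directed cycles. This proves (2).

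**Step 3: realizing T.** Let W=E(•,0)⊗_**P** T, a finite-dimensional Λ₀-module. Since A₀ is free of finite rank,

$$T'(m):=A_0^{\otimes m}\otimes_{\Lambda_0}W=E(\bullet,m)\otimes_{\mathbf P}T.$$

Define T→T′ by t↦id⊗t, and T′→T by φ⊗t↦π(φ)t. The first map is natural by the definition of ⊗_**P**. The second is well defined and natural by (2) and the assumptions on T. Their composite is the identity of T.

Finally, let Λ=Λ₀⊕W with W²=0, and put A=Λ⊗_{Λ₀}A₀. This is an infinitesimal deformation of a trivial algebra. We have A^{⊗•}=A₀^{⊗•}⊕T′, so T is a summand of A^{⊗•}. ∎

*Proof of Theorem A.* A contraction of X induces a natural contraction of every X[A]. So (c) implies (d), and it implies (a) by Lemma 1. Clearly (a) implies (b).

**(d)⇒(c).** Restrict a natural contraction to the free algebras P(V). This gives natural transformations of Schur functors. In characteristic 0 they come from maps of symmetric sequences X_j→X_{j+1}, which form a contraction. The algebra map P(P(V))→P(V) induces the right action X_j(P(V))→X_j(V). Naturality for this map says that the contraction consists of right module maps.

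**(b)⇒(c).** Put Z_j=coker(d: X_{j+1}→X_j), and note that Z_{−1}=0. Fix j≥0. Let Y_n be the quotient of Z_j by all weights greater than n. It is finite-dimensional because P has finite type.

Apply Proposition 2 to T=Y_n^*. The complex X⊗_**P** T is a summand of X[A], which is acyclic by (b) and Lemma 1. Its linear dual Hom_**P**(X,Y_n) is therefore acyclic.

The projection q_n: X_j→Y_n is a cocycle in this complex. So q_n=s∘d for some module map s: X_{j−1}→Y_n. The weight-preserving component of s is again a module map with this property.

Thus the weight-preserving solutions s form a nonempty finite-dimensional affine space Σ_n. The projections Y_{n+1}→Y_n make (Σ_n) an inverse system of affine spaces. For fixed n, the images of Σ_m in Σ_n decrease with m, so they stabilize by dimension. Hence the inverse limit is nonempty.

An element of the limit defines, weight by weight, a module map X_{j−1}→Z_j that is left inverse to the map Z_j→X_{j−1} induced by d. So all the sequences

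$$0\to Z_j\to X_{j-1}\to Z_{j-1}\to0$$

are split exact. Therefore X is contractible. ∎

The last argument also shows that (c) holds if and only if X/(weights >n) is contractible for every n. For each n, this is the solvability of a finite system of linear equations over K.

## 4. Proof of Theorem B

The chain rule gives isomorphisms of right modules, natural in the symmetric sequence G:

$$\partial(G\circ P)\cong(\partial G\circ P)\otimes U,\qquad D(G\circ P)\cong(\partial G\circ P)\otimes\Omega.\tag{3}$$

In each case, one separates off the factor P that contains the distinguished input.

We also have (G∘P)⊗(H∘P)=(G⊗H)∘P. Tensoring a free resolution of N with G∘P therefore gives

$$\tau\big((G\circ P)\otimes N\big)\cong G\otimes\tau(N).\tag{4}$$

By the Leibniz rule, the map

$$d_N:N\to DN,\qquad x\mapsto\sum_i(x,i),$$

is a morphism of right modules. The next lemma is a derived form of Euler's identity for homogeneous polynomials.

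**Lemma 3.** *If Ω is free, then τ(d_N): τ(N)→τ(DN) is injective for every N.*

*Proof.* Let ε: DN→N forget the mark. It sends (x,i)∘_jp to a scalar multiple of x∘_jp. So it induces a natural map $\overline{DN}\to\bar N$, although ε is not itself a module map. In arity n, the composite εd_N is multiplication by n.

Take a free resolution F_•→N. Since D is exact and Ω is free, (3) shows that DF_•→DN is also a free resolution. The chain maps

$$\bar F_\bullet\to\overline{DF_\bullet}\to\bar F_\bullet$$

compose to multiplication by n in arity n. This proves injectivity in positive arities. In arity 0 we have N̄(0)=N(0), which is exact in N, so τ(N)(0)=0. ∎

**Proposition 4.** *If Ω is free, then U is free.*

*Proof.* The weight-zero part of Ω is I. So we can write Ω=(I⊕G₊)∘P with G₊ in positive weights, and d_P: P→Ω is the inclusion of I∘P. By (3),

$$\operatorname{coker}(\partial d_P)\cong(\partial G_+\circ P)\otimes U.$$

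We compute this cokernel in a second way. In ∂Ω=∂DP, the marked input either differs from the last input or equals it. The right action does not touch the last input, so ∂Ω=DU⊕U as right modules. In this decomposition ∂d_P=(d_U,id), whose cokernel is isomorphic to DU. Therefore

$$DU\cong(\partial G_+\circ P)\otimes U.$$

Lemma 3 and (4) now give a weight-preserving injection

$$\tau(U)\hookrightarrow\partial G_+\otimes\tau(U).$$

Suppose τ(U)≠0, and let w be its least weight. The right side vanishes in weight w, because ∂G₊ has positive weights. This is a contradiction. So τ(U)=0, and U is free. ∎

*Proof of Theorem B.* Proposition 4 gives (i)⇒(ii). Under (ii), X is an acyclic complex of projective modules that is bounded below, so (iii) holds. The implications (iii)⇒(iv)⇒(v) follow from Lemma 1, and (v)⇒(vi) is immediate.

Finally, if U is free, then L is a free resolution of Ω. Hence H₁(L̄)=τ(Ω), which gives (vi)⇒(i). ∎

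**Corollary 5.** *Let P be a connected weight graded dg operad with P(0)=0 and weight-preserving differential. If its Kähler differentials have the PBW property, then X is contractible as a dg right module. Hence all four of Millès' conditions (P₀)–(P₃) hold.*

*Proof.* As in Section 2, PBW makes Ω free after forgetting differentials. Use the bar construction, and let the index j of X_j count its vertices. The differential of X is δ+δ′, where δ lowers j by one and δ′ is induced by the differential of P.

The proof of Theorem B works unchanged in graded vector spaces. So (X,δ) has a weight-preserving contraction σ by right module maps, which raises j by one. Then

$$[\delta+\delta',\sigma]=1+[\delta',\sigma].$$

The module map [δ′,σ] preserves weight and raises j. It is nilpotent in each weight, because j is bounded by the weight. So the displayed map is a null-homotopic automorphism of X, and X is contractible.

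Thus X[A] is acyclic for every dg algebra A. This is (P₁), which implies the other three conditions by [M, Theorem A]. ∎

## 5. Proof of Theorem C

For a binary operation μ, write λ_μ(x) and ρ_μ(x) for the elements of U[A] that act as μ(x,−) and μ(−,x). They generate U[A]. The defining relations of U[A] are obtained by placing the module variable in each position of each relation of the operad [Kh, §1].

### Koszulness

The operad Q comes from a nonsymmetric operad. Order its tree monomials first by the number of vertices h, and then path-lexicographically. The leading terms of the two relations are f(h(−,−),−) and g(−,h(−,−)).

No tree with three vertices has leading terms at both internal edges. The edges cannot be stacked, because h is not the root of a leading term. They cannot share their lower vertex, because that vertex would have to be both f and g.

So the relations form a quadratic Gröbner basis without overlaps. By [H], Q is Koszul, and its Koszul dual has a basis indexed by the trees with a leading term at every internal edge. The Koszul dual therefore vanishes in weights at least 3.

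### The cotangent complex

It follows that L[A] is concentrated in degrees 0, 1, 2. As a U[A]-module, it is free on the following symbols, each multilinear in x,y,z∈A:

- [x] in degree 0;
- [μ;x,y] for μ∈{f,g,h} in degree 1;
- [r;x,y,z] and [s;x,y,z] in degree 2.

With a suitable choice of signs for these generators, the differential is

$$\begin{aligned}
d[\mu;x,y]&=\rho_\mu(y)[x]+\lambda_\mu(x)[y]-[\mu(x,y)],\\
d[r;x,y,z]&=\rho_f(z)[h;x,y]-\rho_g(z)[g;x,y]+[f;h(x,y),z]-[g;g(x,y),z],\\
d[s;x,y,z]&=\lambda_g(x)[h;y,z]+[g;x,h(y,z)].
\end{aligned}$$

The relations of U[A] are

$$\begin{gathered}\rho_f(z)\rho_h(y)=\rho_g(z)\rho_g(y),\qquad \rho_f(z)\lambda_h(x)=\rho_g(z)\lambda_g(x),\\ \lambda_g(x)\rho_h(z)=0,\qquad\lambda_g(x)\lambda_h(y)=0,\end{gathered}\tag{5}$$

and

$$\lambda_f(h(x,y))=\lambda_g(g(x,y)),\qquad\rho_g(h(y,z))=0.\tag{6}$$

### Condition (P₂) holds

Let A be trivial, and let x, y, z run over a basis of A. The relations (6) are vacuous. Read from left to right, the relations (5) decrease the number of letters with subscript h, and they have no overlaps.

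By the diamond lemma [B], U[A] has a basis of *normal words*. These are the words in which no letter ρ_f or λ_g is immediately followed by a letter ρ_h or λ_h.

Consider the basis elements u[μ;x,y] of L₁[A], with u normal. Call such an element *bad* if μ=h and u ends in a letter ρ_f or λ_g. Call it *good* otherwise. For normal u,

$$d(u[r;x,y,z])=u\rho_f(z)[h;x,y]-u\rho_g(z)[g;x,y],\qquad d(u[s;x,y,z])=u\lambda_g(x)[h;y,z].$$

All words on the right are normal. Modulo good elements, d thus maps the basis of L₂[A] bijectively onto the set of bad elements. Hence d is injective on L₂[A], and

$$L_1[A]=dL_2[A]\oplus\operatorname{span}(\text{good elements}).$$

For a good element,

$$d(u[\mu;x,y])=u\rho_\mu(y)[x]+u\lambda_\mu(x)[y],$$

and both words are normal. The first term determines the good element. It never occurs as a second term, because its word ends in a letter ρ. So d is injective on the span of the good elements.

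Therefore H₁L[A]=H₂L[A]=0 for every trivial algebra A. This is (P₂).

### Condition (P₀) fails

Let A=tK[t]/(t³), with g the usual product and f=h=0. Both identities of Q hold. By (6),

$$\lambda_g(t^2)=\lambda_g(g(t,t))=\lambda_f(h(t,t))=0.$$

Hence

$$d[s;t^2,t,t]=\lambda_g(t^2)[h;t,t]+[g;t^2,h(t,t)]=0.$$

The element [s;t²,t,t] is a basis element of a free module over the augmented algebra U[A], so it is nonzero. Since L₃[A]=0, we get H₂L[A]≠0.

For an injective cogenerator M, it follows that H²_Q(A,M)≠0, whereas Ext²_{U[A]}(Ω[A],M)=0. ∎

## 6. Three classical operads

### Leibniz algebras: Theorem A outside the PBW case

Let P be the Koszul operad defined by x(yz)=(xy)z+y(xz), so that dim P(n)=n!. The relations of U[A] are

$$[\lambda(x),\lambda(y)]=\lambda(xy),\quad \rho(y)\lambda(x)=\lambda(x)\rho(y)-\rho(xy),\quad \rho(y)\rho(x)=\rho(xy)-\lambda(x)\rho(y).$$

Let U′(V)⊂U[P(V)] be the unital subalgebra generated by the elements λ(x). This defines a right submodule U′⊂U. By the first relation, U′(V) is generated by λ(V), so dim U′(n)≤n!.

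By the other two relations, the module map

$$U'\oplus(U'\otimes P)\to U,\qquad (u,\ u'\otimes x)\mapsto u+u'\rho(x),$$

is onto. In arity n its source has dimension at most n!+n·n!=dim U(n). So it is an isomorphism.

Accordingly, L_j=U⊗P^{⊗(j+1)} splits as L′_j⊕L″_j, where L′_j=U′⊗P^{⊗(j+1)}. The differential is that of Loday and Pirashvili [LP], written for left Leibniz algebras. The only term of d[x₀,…,x_j] that involves ρ is ±ρ(x_j)[x₀,…,x_{j−1}].

So the component L′_j→L″_{j−1} of d is an isomorphism for j≥1. Hence L is the direct sum of L′₀≅H₀(L)=Ω and the contractible complexes L′_j→dL′_j for j≥1. Thus X is contractible.

Here U is not free [Kh], so neither is Ω, by Theorem B. Theorem A therefore covers strictly more operads than the criteria of Fresse and Millès. It gives the Ext property for every Λ-projective Leibniz algebra, with no assumption on its Lie quotient.

### Dendriform algebras: an application of Theorem B

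**Proposition 6.** *For the dendriform operad, Ω is free. Hence U is free, and every Λ-projective dendriform algebra has the Ext property.*

*Proof.* Write x∗y=x≺y+x≻y. The axioms are

$$(x\prec y)\prec z=x\prec(y*z),\quad (x\succ y)\prec z=x\succ(y\prec z),\quad (x*y)\succ z=x\succ(y\succ z).$$

Let A=Ke be trivial, and omit e from λ_μ(e) and ρ_μ(e). For μ∈{≺,≻}, the relations of U[A] are

$$\rho_\prec\rho_\mu=\rho_\succ\rho_*=0,\qquad\lambda_\succ\lambda_\mu=\lambda_\prec\lambda_*=0,$$

$$\rho_\prec\lambda_\prec=\lambda_\prec\rho_*,\qquad\rho_\prec\lambda_\succ=\lambda_\succ\rho_\prec,\qquad\rho_\succ\lambda_*=\lambda_\succ\rho_\succ.$$

The module Ω[A] is generated by ω=de, with (λ_μ+ρ_μ)ω=0. Grade it by the number of letters e.

We claim that each positive even degree is spanned by two elements c_≺, c_≻ of the form c_μ=λ_μa=ρ_μb, for some a and b. In degree 2, take a=ω and b=−ω.

Assume the claim in degree n. The first line of relations gives

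$$\rho_\prec c_\mu=\lambda_\succ c_\mu=0,\qquad\rho_\succ(c_\prec+c_\succ)=\lambda_\prec(c_\prec+c_\succ)=0.$$

So degree n+1 is spanned by

$$a'=\rho_\succ c_\prec=\rho_*c_\prec,\qquad b'=\lambda_\prec c_\prec=\lambda_*c_\prec.$$

The first line of relations also gives ρ_μa′=λ_μb′=0, and the second gives λ_μa′=ρ_μb′. This proves the claim in degree n+2. In particular, every degree n≥2 has dimension at most 2.

The operad comes from a nonsymmetric one, so Ω̄(n) is a free K[S_n]-module. Its rank is the dimension of Ω[A] in degree n. The exponential generating series of Ω̄ is therefore coefficientwise at most t(1+t)/(1−t).

The series F of the dendriform operad satisfies F=t(1+F)² [L]. Since dim Ω(n)=n·dim P(n), the series of Ω is

$$tF'=\frac{F(1+F)}{1-F}.$$

So in each arity, the source of the surjection Ω̄∘P→Ω has dimension at most that of the target. The surjection is bijective, and Ω is free. Theorems B and A give the rest. ∎

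### Diassociative algebras: a correction

It is asserted without proof in [M, §5, "First applications"] that the diassociative operad satisfies (P₂). This is not the case.

**Proposition 7.** *The one-dimensional trivial diassociative algebra A fails the Ext property.*

*Proof.* The algebra U[A] has four generators λ_⊣, λ_⊢, ρ_⊣, ρ_⊢. The diassociative axioms [L] say that all words λλ and ρρ vanish, and that

$$\rho_\dashv\lambda_\dashv=\lambda_\dashv\rho_\dashv=\lambda_\dashv\rho_\vdash,\qquad \rho_\dashv\lambda_\vdash=\lambda_\vdash\rho_\dashv,\qquad \rho_\vdash\lambda_\dashv=\rho_\vdash\lambda_\vdash=\lambda_\vdash\rho_\vdash.$$

Every word ρλ equals a word λρ, and conversely. So all words of length 3 vanish, and U[A] has dimensions 1, 4, 3 in lengths 0, 1, 2.

The operad is Koszul, and its dual is the dendriform operad [L]. Thus C₀(A),…,C₄(A) have dimensions 1, 2, 5, 14, 42. The part of L[A] of degree 5 in A is therefore

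$$0\to K^{42}\to K^{4\cdot14}\to K^{3\cdot5}\to0,$$

in homological degrees 4, 3, 2. Its Euler characteristic is 42−56+15=1, so it is not exact. Lemma 1 concludes the proof. ∎
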